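\documentclass[11pt]{article}

\usepackage{amssymb,latexsym,amsmath}
\usepackage{theorem}

\title{\bf Morita equivalence of Poisson surfaces:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\reals}{{\mathbb R}}
\newcommand{\integers}{{\mathbb Z}}
\newcommand{\GT}{\mathfrak{G}_T}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theorembodyfont{\rm}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{proof}{{\sc Proof:}}{{\hspace*{\fill} $\square$\par\medskip}}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bursztyn and
Weinstein that topologically stable Poisson surfaces are classified up
to Morita equivalence by labeled graphs. Both implications come from
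the formula $\Omega=J_1^*\omega_1-J_2^*\omega_2$ for the symplectic
form of a bimodule. No integrability theorem, Poisson cohomology, or
gauge transformation is needed.
\end{abstract}

\section{Introduction}

Following Xu \cite{Xu}, one calls two Poisson manifolds {\bf Morita
equivalent} when they are the two ends of a suitable symplectic dual
pair $P_1\leftarrow S\rightarrow\overline{P}_2$. Complete invariants
for this relation are known in few cases. One of them is that of
generic Poisson structures on compact oriented surfaces, which
Radko \cite{Ra} classified up to isomorphism. In a section written in
collaboration with her, Bursztyn and Weinstein \cite[Thm.~8.1]{BW}
showed that the Morita class of such a structure amounts to a graph
labeled by genera and modular periods.

Their proof assembles results of Bursztyn and Radko \cite{BR}. In one
direction it needs the Morita invariance of the periods, which reflects
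that of first Poisson cohomology \cite{GiLu} and of the modular class
\cite{Cr}. In the other it needs the classification up to gauge
equivalence and the theorem that gauge equivalence implies Morita
equivalence. That theorem modifies the form on a source-simply-connected
symplectic groupoid, whose existence must in turn be supplied by an
integrability theorem \cite{De} or by the later blow-up and gluing
constructions of Gualtieri and Li \cite{GuLi}. Villatoro \cite{Vi} has
extended the classification to higher dimensions through an analysis of
symplectic groupoids over cylinders and their bimodules.

In this paper, we work with the dual pair alone. Away from the zeros of
the Poisson structures, its symplectic form has to be
\begin{equation}\label{eq:main}
\Omega=J_1^*\omega_1-J_2^*\omega_2,
\end{equation}
where $\omega_1$ and $\omega_2$ are the symplectic forms of the leaves.
Each term on the right has a simple pole. If a bimodule is given, the
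residues must cancel, and so the periods agree (Section
\ref{sec:nec}). If the periods agree, one substitution turns
\eqref{eq:main} into a form with constant coefficients, and this lets
us write down a bimodule (Section \ref{sec:suf}). Beyond basic facts
about flows, coverings and fibre bundles, the only result we quote is
the classification of compact surfaces.

Several ingredients are borrowed. Lemma \ref{lem:normal} and the
reduction to a single surface come from \cite{Ra}, and we match leaves
and genera as in \cite{BR,BW}. Describing the modular period by a
residue is standard in log symplectic geometry \cite{GuLi,GMP}. Our
chart is part of the known symplectic groupoid of the affine cylinder
(see \cite{GMP,Vi}, and \cite{CaFe} for planar domains), and the idea of
gluing such a model to the fundamental groupoid of the open leaves is
found in \cite{GuLi}. Our contribution is to compare residues on the
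bimodule itself, and to choose coordinates in which the axioms of a
bimodule can be checked by inspection.

\section{Topologically stable structures and their graphs}

Let $\Sigma$ be a compact connected oriented surface. A bivector field
$\pi$ on $\Sigma$ is a {\bf topologically stable structure} (TSS) if it
is transverse to the zero section. Its zero set $Z$ is then a finite
union of disjoint circles, the {\bf zero curves}. The components of
$\Sigma\setminus Z$ are the {\bf open leaves}; they carry the
symplectic form $\omega=\pi^{-1}$, with $i_{X_f}\omega=df$. Since $\pi$
changes sign across a zero curve, the two sides of the curve belong to
different leaves.

The {\bf modular vector field} of an area form is the derivation
$f\mapsto\mathrm{div}\,X_f$. Changing the area form adds a hamiltonian
vector field, which vanishes on $Z$. The time that the modular flow
takes to go around a zero curve is the {\bf modular period} of that
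curve.

\begin{lemma}\label{lem:normal}
Each zero curve $\gamma$ has a neighborhood $C_\gamma$ with coordinates
$(x,\theta)\in(-1,1)\times\reals/T\integers$ in which $\gamma=\{x=0\}$
and
$$
\omega=\frac{dx}{x}\wedge d\theta .
$$
Here $T$ is the modular period. The cylinder $C_\gamma$ may be taken
arbitrarily thin, with $x>0$ on whichever side we wish.
\end{lemma}

\begin{proof}
In tubular coordinates $(y,\theta)$ we have
$\omega=g\,\frac{dy}{y}\wedge d\theta$, with $g$ smooth and nowhere
zero. Reparametrize the circle so that $g(0,\theta)=1$, with
$\theta\in\reals/T\integers$ for some $T>0$. Then
$g=1+y\,\partial_yH$ for a smooth function $H$, and $x=cye^H$ gives the
required formula for any constant $c\neq0$. The size and sign of $c$
take care of the last assertion. Finally,
$X_f=xf_\theta\,\partial_x-xf_x\,\partial_\theta$ has divergence
$f_\theta$ with respect to $dx\wedge d\theta$, so the modular vector
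field is $\partial_\theta$.
\end{proof}

The {\bf labeled graph} $\GT(\Sigma,\pi)$ has the open leaves as its
vertices, labeled by their genera. Each zero curve gives an edge joining
the leaves on its two sides, labeled by its modular period. Isomorphisms
are required to preserve incidence and labels.

A {\bf Morita bimodule} \cite{Xu,BW} between two TSS $(\Sigma_1,\pi_1)$
and $(\Sigma_2,\pi_2)$ is a symplectic manifold $(S,\Omega)$ with
surjective submersions $J_i:S\to\Sigma_i$ such that
\begin{itemize}
\item[(i)] $J_1$ is Poisson, $J_2$ is anti-Poisson, and the bundles
$K_i=\ker dJ_i$ satisfy $K_1^{\perp}=K_2$;
\item[(ii)] the fibres of $J_1$ and $J_2$ are connected and simply
connected;
\item[(iii)] $X_{J_i^*f}$ is complete for every
$f\in C^\infty(\Sigma_i)$.
\end{itemize}
The two structures are Morita equivalent when such an $S$ exists. Note
that $K_1^\perp$ has rank $2$ and is spanned by the vector fields
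$X_{J_1^*f}$. It lies in $K_2$ exactly when all the brackets
$\{J_1^*f,J_2^*g\}$ vanish. Hence (i) is equivalent to
\begin{itemize}
\item[(i$'$)] $\dim S=4$, and
$J=(J_1,J_2):S\to\Sigma_1\times\overline{\Sigma}_2$ is a Poisson map,
\end{itemize}
where the bar reverses the sign of the Poisson structure.

\begin{theorem}[Bursztyn--Weinstein]\label{thm:main}
The TSS $(\Sigma_1,\pi_1)$ and $(\Sigma_2,\pi_2)$ admit a Morita
bimodule if and only if $\GT(\Sigma_1,\pi_1)$ and
$\GT(\Sigma_2,\pi_2)$ are isomorphic.
\end{theorem}

The two implications are Propositions \ref{prop:nec} and
\ref{prop:suf}.

\begin{remark}(Arrows)

In \cite{BW}, each edge also carries an arrow pointing to the side on
which $\pi$ is positive. The graph is connected, and each vertex is a
source or a sink, so an isomorphism either preserves all the arrows or
reverses them all. Changing the orientation of $\Sigma_2$ exchanges
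these two cases without changing the Poisson manifold. Thus Theorem
\ref{thm:main} also says that Morita equivalence means isomorphism of
the directed labeled graphs for one of the two orientations of
$\Sigma_2$. The statement in \cite{BW} has to be read in this way: for a
torus with a single, contractible zero curve, the two orientations give
different directed labeled graphs.
\end{remark}

\section{From bimodules to graphs}\label{sec:nec}

\begin{proposition}\label{prop:nec}
A Morita bimodule $S$ induces an isomorphism
$\GT(\Sigma_1,\pi_1)\cong\GT(\Sigma_2,\pi_2)$.
\end{proposition}

\begin{proof}
{\it Step 1: The graphs.}
The vector fields $X_{J_1^*f}$ span $K_2$ and project under $J_1$ to the
fields $X_f$. So $dJ_1(K_2)$ is zero over $Z_1$ and is the whole tangent
plane elsewhere. The same holds with the indices exchanged. Therefore
$$
Y:=\{K_1=K_2\}=J_1^{-1}(Z_1)=J_2^{-1}(Z_2),
$$
and $K_1\cap K_2=0$ off $Y$. On $S\setminus Y$, the map $J$ is thus a
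local Poisson diffeomorphism, and \eqref{eq:main} holds.

Each $J_i$ is an open surjection with connected fibres, so taking
preimages preserves connectedness and commutes with closure. It follows
that $J_i$ matches the components of $S\setminus Y$ with the open
leaves, and those of $Y$ with the zero curves, respecting incidence.
This identifies the two graphs.

\medskip\noindent{\it Step 2: The genera.}
Let $N$ be a component of $S\setminus Y$, lying over the leaves $L_1$
and $L_2$. Then $J_i:N\to L_i$ is a fibre bundle: if $X_f$ and $X_g$ are
independent at $p\in L_i$, the flows of the complete fields
$X_{J_i^*f}$ and $X_{J_i^*g}$ trivialize it near $p$. By (ii), $L_1$,
$N$ and $L_2$ have isomorphic fundamental groups. A leaf of genus $m$
which meets $k$ edges has first Betti number $2m+\max(k-1,0)$. Since $k$
is the same for $L_1$ and $L_2$, so is $m$.

\medskip\noindent{\it Step 3: The periods.}
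Let $Y_0$ be a component of $Y$, lying over zero curves with periods
$T_1$ and $T_2$. Pull back the coordinates $(x_i,\theta_i)$ of Lemma
\ref{lem:normal} to a neighborhood of $Y_0$. Both $x_1$ and $x_2$ are
defining functions for the hypersurface $Y_0$, so $x_1=hx_2$ with $h$
smooth and nowhere zero. Now \eqref{eq:main} reads
$$
dx_2\wedge(d\theta_1-d\theta_2)
=x_2\Big(\Omega-\frac{dh}{h}\wedge d\theta_1\Big).
$$
By continuity, the left side vanishes at the points of $Y_0$, which
means that $d\theta_1=d\theta_2$ on $TY_0$. The maps
$\theta_i:Y_0\to\reals/T_i\integers$ are surjective submersions with
connected fibres, so each is constant on the fibres of the other. They
therefore induce a diffeomorphism of the two circles taking $d\theta_1$
to $d\theta_2$, and $T_1=T_2$.
\end{proof}

\section{From graphs to bimodules}\label{sec:suf}

We use the classification of surfaces in the following standard form
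(see \cite[Chs.~8--9]{Hi}). Given two compact connected oriented
surfaces of the same genus, any orientation-preserving diffeomorphism
between collars of their (possibly empty) boundaries agrees, near the
boundary, with a diffeomorphism of the surfaces.

\begin{proposition}\label{prop:suf}
If $\GT(\Sigma_1,\pi_1)\cong\GT(\Sigma_2,\pi_2)$, there is a Morita
bimodule between $(\Sigma_1,\pi_1)$ and $(\Sigma_2,\pi_2)$.
\end{proposition}

\begin{proof}
{\it Step 1: Reduction to one surface.}
On each surface choose disjoint cylinders as in Lemma \ref{lem:normal},
so that the sides $x>0$ of corresponding curves lie in corresponding
leaves. As the periods agree, the coordinates identify corresponding
cylinders. This identification preserves the symplectic orientations of
the leaves. Applying the classification of surfaces to the components of
the complement of the bands $|x|<1/2$, we extend it from these bands to
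a diffeomorphism $\Sigma_1\to\Sigma_2$. After shrinking the cylinders
and rescaling $x$, we may thus assume that $\pi_1$ and $\pi_2$ live on
one surface $\Sigma$, have the same zero set $Z$, and satisfy
$\omega_1=\omega_2=\frac{dx}{x}\wedge d\theta$ on each $C_\gamma$.

\medskip\noindent{\it Step 2: The symplectic manifold.}
Let $\Pi$ be the manifold of homotopy classes, with fixed endpoints, of
paths in $\Sigma\setminus Z$. Let $J_1$ and $J_2$ send a path to its
final and initial points. Then $J=(J_1,J_2)$ is a covering of
$\bigsqcup_L L\times L$, where $L$ runs over the open leaves, so
\eqref{eq:main} defines a symplectic form on $\Pi$.

We must still supply the points over $Z$. For a zero curve $\gamma$ of
period $T$, let
$$
W_\gamma=\{(r,\varphi,a,b)\in\reals\times\reals/T\integers\times\reals^2
\;:\; |r|e^{|a|}<1,\ \ |rb|<T/4\},
$$
and define $J_1,J_2:W_\gamma\to C_\gamma$ by
\begin{equation}\label{eq:chart}
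J_1=(re^{a},\,\varphi+rb),\qquad J_2=(re^{-a},\,\varphi-rb).
\end{equation}
Where $r\neq0$,
\begin{align}
J_1^*\omega_1-J_2^*\omega_2
&=\Big(\frac{dr}{r}+da\Big)\wedge\big(d\varphi+d(rb)\big)
 -\Big(\frac{dr}{r}-da\Big)\wedge\big(d\varphi-d(rb)\big)\notag\\
&=2\,(dr\wedge db+da\wedge d\varphi),\label{eq:darboux}
\end{align}
and the last expression is a symplectic form on all of $W_\gamma$.

Send each point of $W_\gamma$ with $r\neq0$ to the class of the path
$$
t\mapsto(re^{ta},\,\varphi+trb),\qquad -1\le t\le1 .
$$
This map to $\Pi$ commutes with $J$, so it preserves the symplectic
forms and is a local diffeomorphism. It is also injective. Indeed, the
endpoints \eqref{eq:chart} determine $r$ and $a$; they determine $2rb$
modulo $T$, hence $b$, since $|2rb|<T/2$; and then they determine
$\varphi$.

Glue each $W_\gamma$ to $\Pi$ along this open embedding. We obtain a
symplectic $4$-manifold $S$ with smooth maps $J_1,J_2:S\to\Sigma$. It is
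Hausdorff, because two points with the same image under $J_1$ lie
together in $\Pi$ or together in one $W_\gamma$.

\medskip\noindent{\it Step 3: The axioms.}
The map $J:S\to(\Sigma,\pi_1)\times(\Sigma,-\pi_2)$ is Poisson on the
dense open set $\Pi$, hence everywhere. This is (i$'$). We check the
remaining conditions for $J_1$; the case of $J_2$ is the same, with
paths reversed and $(a,b)$ replaced by $(-a,-b)$.

The fibre of $J_1$ over a point of an open leaf is the universal cover
of that leaf. The fibre over $(0,\theta)\in\gamma$ is the
$(a,b)$-plane $\{r=0,\ \varphi=\theta\}$. So $J_1$ is onto and (ii)
holds. Moreover, $J_1$ is a submersion, since it is one on $\Pi$ and
$dJ_1=(e^a\,dr,\;d\varphi+b\,dr)$ where $r=0$.

Finally, let $f\in C^\infty(\Sigma)$. The field $X_f$ is complete on
each open leaf, since $\Sigma$ is compact and $X_f$ vanishes on $Z$. On
$\Pi$, the field $X_{J_1^*f}$ is the lift of $(X_f,0)$ through a
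covering, so it is complete there. Where $r=0$ we have
$d(J_1^*f)=(e^af_x+bf_\theta)\,dr+f_\theta\,d\varphi$, with $f_x$ and
$f_\theta$ evaluated at $(0,\varphi)$. By \eqref{eq:darboux}, Hamilton's
equations are
$$
\dot r=\dot\varphi=0,\qquad 2\dot a=f_\theta,\qquad
2\dot b=-e^af_x-bf_\theta .
$$
Thus $f_x$ and $f_\theta$ stay constant, $a$ is an affine function of
time, and $b$ obeys a linear equation. The solutions exist for all time,
which proves (iii).
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}(Integrability)

The construction also shows that every TSS is integrable. When
$\pi_1=\pi_2$, concatenation of paths is given near $r=0$ by
$$
(a,b)\cdot(a',b')=(a+a',\;e^{a'}b+e^{-a}b'),
$$
the other two coordinates of the product being determined by its image
under $J_1$. So multiplication extends smoothly from $\Pi$ to $S$, as do
the units $a=b=0$ and the inversion $(a,b)\mapsto(-a,-b)$. The
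identities of a symplectic groupoid hold on $\Pi$, and hence on $S$ by
continuity.
\end{remark}

\section{Gauge equivalence}

We end by recovering \cite[Cor.~8.2]{BW}. Regard bivector fields and
$2$-forms as bundle maps. Two Poisson structures on the same manifold
are {\bf gauge equivalent} \cite{SeWe} if $\pi_2=\pi_1(1+B\pi_1)^{-1}$
for a closed $2$-form $B$ such that $1+B\pi_1$ is invertible.

\begin{corollary}
Two TSS are Morita equivalent if and only if some diffeomorphism carries
one of them to a structure gauge equivalent to the other.
\end{corollary}

\begin{proof}
Suppose that they are Morita equivalent. By Proposition \ref{prop:nec}
and Step 1 of Proposition \ref{prop:suf}, we may assume that they live
on one surface, have the same zero set, and agree near it. Then
$B=\omega_2-\omega_1$, extended by zero, is a gauge equivalence.

Conversely, gauge equivalent TSS on $\Sigma$ have the same zero curves
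and open leaves, and $\omega_1-\omega_2=-B$ is smooth on $\Sigma$. Step
3 of Proposition \ref{prop:nec} applies with $S=\Sigma$,
$J_1=J_2=\mathrm{Id}$ and $\Omega=-B$, and shows that the periods agree.
Proposition \ref{prop:suf} now provides a bimodule.
\end{proof}

\section{Further questions}

Radko and Shlyakhtenko \cite{RaSh} computed the Picard group of a TSS,
that is, the group of isomorphism classes of its bimodules with itself.
Here we needed only one bimodule, and it would be interesting to know
whether the coordinates \eqref{eq:chart} shorten the description of all
of them. One may ask the same about the classification in higher
dimensions \cite{Vi}, where the reduction to a single manifold is no
longer available.

\end{document}
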